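\documentclass[11pt, reqno]{amsart}
\usepackage{euscript,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{thma}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\cM}{\EuScript{M}}
\newcommand{\cH}{\EuScript{H}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\bB}{{\mathbb B}}
\newcommand{\rv}{{\rm rv}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}

\title{A dimension threshold for rotation sets of H\"older potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f:X\to X$ be an irreducible subshift of finite type with positive entropy. For shift maps it is known that the rotation set of a continuous potential $\Phi:X\to\bR^m$ can be any compact convex set. We show that this remains true for H\"older continuous potentials if and only if $m\leq 3$. In dimension four the convex hull of the moment curve is not the rotation set of any H\"older potential, and for $m\geq 4$ neither is a generic compact convex set. For $m\leq 3$ we also show that a compact convex set is the domain of a discontinuous localized entropy function of a H\"older potential precisely when it is not a polytope.
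\end{abstract}
\keywords{Rotation set, localized entropy, H\"older potential, ergodic optimization, moment curve}
\subjclass[2020]{37B10, 37A35, 37E45, 52A20}
\maketitle

\section{Introduction}
Consider a continuous map $f:X\to X$ of a compact metric space, and write $\cM$ for its set of invariant Borel probability measures. A continuous potential $\Phi:X\to\bR^m$ assigns to each $\mu\in\cM$ the rotation vector $\rv(\mu)=\int\Phi\,d\mu$. These vectors form the rotation set
\[
\cR(\Phi)=\{\rv(\mu):\mu\in\cM\},
\]
which is compact and convex. It is the domain of the localized entropy function
\[
\cH(w)=\cH_\Phi(w)=\sup\{h_\mu(f):\rv(\mu)=w\}.
\]
For shift maps $\cH$ is concave and upper semi-continuous, and its regularity is tied to the shape of its domain. By a theorem of Gale, Klee and Rockafellar \cite{GKR}, $\cH$ is continuous when $\cR(\Phi)$ is a polytope. Wolf \cite{W} constructed a Lipschitz potential whose rotation set is an infinite polygon and for which $\cH$ is discontinuous. This leads to the basic question of which convex sets are rotation sets.

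For subshifts of finite type (SFTs) the answer is known at both ends of the regularity scale. Locally constant potentials have polytopes as rotation sets (Ziemian \cite{Z}, see also \cite{Je}). Continuous potentials produce every compact convex set (Kucherenko and Wolf \cite{KW}), and generically a strictly convex one with $C^1$ boundary \cite{PM}. As noted in \cite{KW}, the potentials constructed there are in general not H\"older continuous. The H\"older class is the natural one for the thermodynamic formalism, and it contains intricate examples such as Bousch's fish \cite{B}. The problem of describing the possible shapes under a prescribed regularity is raised in Bochi's ICM address \cite[Section 2]{Bo}. The theorems on typical periodic optimization \cite{Co,HKL} concern typical potentials and do not decide whether a given set occurs. To our knowledge, no compact convex set was known not to be a H\"older rotation set.

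We prove that such sets exist, and that they first appear in dimension four (see Theorems \ref{thmobs} and \ref{thmreal} and Corollary \ref{corgen} in the text). All compact convex sets below are non-empty.

\begin{thma}
Let $f:X\to X$ be an irreducible one-sided SFT with positive entropy.
\begin{enumerate}
\item[(i)] If $m\leq 3$, every compact convex set $K\subset\bR^m$ is the rotation set of a H\"older continuous potential $\Phi:X\to\bR^m$. The potential can be chosen with $\cH_\Phi$ discontinuous if and only if $K$ is not a polytope.
\item[(ii)] The convex hull of $\{(s,s^2,s^3,s^4):0\leq s\leq1\}$ is not the rotation set of any H\"older continuous potential. For every $m\geq4$, the rotation sets of H\"older continuous potentials form a meager subset of the space of compact convex subsets of $\bR^m$ with the Hausdorff metric.
\end{enumerate}
\end{thma}

The H\"older exponent in (i) depends only on $X$; we make no attempt to optimize it. Part (ii) excludes all exponents at once. By Markov coding it also holds for transitive expanding maps and Axiom A basic sets. It fails if the exponential decay of variations is relaxed to $\exp(-n^\kappa)$ with $\kappa<1$, see the remark at the end of the paper.

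Both parts reflect the same geometric dichotomy: the edge graph of a three-dimensional polytope is planar, whereas in dimension four any two vertices may span an edge. The second property, neighborliness, is a known obstruction to conic lifts of convex sets \cite{Fa,Av,Sa}. The arguments there rest on Ramsey's theorem, while ours is ergodic-theoretic. In part (i), planarity enters through the sampling method of Clarkson and Shor \cite{CS} and Matou\v sek's separator theorem \cite{Ma}, which we apply recursively in the manner of Fox and Pach \cite{FP}. The selection of a large tree-like subset in Section \ref{sec:round} is in the spirit of metric Ramsey theory \cite{BLMN}. The idea of building a complicated convex function from stages that exchange little information was suggested by Carstensen's work on parametric shortest paths \cite{Ca}.

We close the introduction with a look at the example in (ii). Put $\gamma(x)=(x,x^2,x^3,x^4)$, and for $s,t\in[0,1]$ define an affine function on $\bR^4$ by
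\begin{equation}\label{defp}
p_{s,t}(y)=y_4-2(s+t)y_3+(s^2+4st+t^2)y_2-2st(s+t)y_1+s^2t^2.
\end{equation}
Then $p_{s,t}(\gamma(x))=(x-s)^2(x-t)^2$. Hence $p_{s,t}$ is non-negative on the convex hull of the curve and vanishes at both $\gamma(s)$ and $\gamma(t)$. Observe that $p_{s,t}(y)$ is symmetric in $(s,t)$, is quadratic in each of these variables, and has $s^2t^2$-coefficient $1$ for every $y$. If the convex hull were a H\"older rotation set, this structure would pass to the subactions of the potentials $p_{s,t}\circ\Phi$. Their $s^2t^2$-coefficient would then be a measurable function that increases by $1$ under $f$, which is impossible.

Section \ref{sec:shift} contains notation and two general lemmas. We prove part (ii) in Section \ref{sec:obs}. Section \ref{sec:round} is devoted to a rounding procedure for three-dimensional convex sets, and in Section \ref{sec:constr} we use it to prove part (i).

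\section{Shift maps}\label{sec:shift}
Throughout, an SFT is a space $X$ of one-sided sequences $\xi=(\xi_k)_{k\geq1}$ over a finite alphabet, defined by a $0$-$1$ transition matrix, and $f$ is the shift. We write $\cC_n(\xi)$ for the set of sequences that share their first $n$ symbols with $\xi$. For $0<\theta<1$ we use the metric $d_\theta(\xi,\eta)=\theta^{\min\{k:\,\xi_k\neq\eta_k\}}$. A function is H\"older continuous exactly when it is Lipschitz for some $d_\theta$. We denote Birkhoff sums by $S_n\phi$. The letters $c,C$ stand for positive constants that may change from line to line.

We need the Shannon--McMillan--Breiman theorem for measures that need not be ergodic \cite[Chapter 3]{Gr}. On a full shift there is a measurable function $h$, namely the entropy of the ergodic component of a point, such that for every invariant probability measure $\nu$,
\begin{equation}\label{smb}
-\tfrac1n\log\nu(\cC_n(\zeta))\to h(\zeta)\qquad\text{for $\nu$-a.e. }\zeta.
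\end{equation}
We also need the Ma\~n\'e lemma (see e.g. \cite{CLT,Bo}) in the following form.

\begin{lemma}\label{lemmane}
Let $X$ be irreducible, and let $\phi:X\to\bR$ be $L$-Lipschitz for $d_\theta$ with $\int\phi\,d\mu\geq0$ for all $\mu\in\cM$. Then $u(\xi)=\inf\{S_n\phi(\eta):n\geq0,\ f^n(\eta)=\xi\}$ is finite and $\phi\geq u\circ f-u$. Moreover, $|u(\xi)-u(\xi')|\leq L\theta^n/(1-\theta)$ if $n\geq1$ and $\xi'\in\cC_n(\xi)$.
\end{lemma}
\begin{proof}
Every word can be completed to a periodic orbit by adding boundedly many symbols, so the sums $S_n\phi$ are uniformly bounded below. The inequality for $\phi$ follows from the definition of $u$. The last estimate follows by pairing those preimages of $\xi$ and $\xi'$ that are obtained by adding the same prefix.
\end{proof}

The next lemma reduces the realization problem to a construction on a subshift. Let $V\neq\{0\}$ be a Euclidean space, and let $K\subset V$ be a compact convex set containing the ball of radius $\rho$ about $0$. Put
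\begin{equation}\label{defP}
\cP=\{p:V\to\bR\ \text{affine}:\ p\geq0\text{ on }K,\ p(0)=\rho\}.
\end{equation}
Every $p\in\cP$ is $1$-Lipschitz. The set $K$ is the intersection of the half-spaces $\{p\geq0\}$, and each point of $\partial K$ is a zero of some $p\in\cP$.

\begin{lemma}\label{lemext}
Let $Y$ be a non-empty closed subset of a full shift with $f(Y)\subset Y$. Suppose that $\Psi:Y\to V$ and $u_p:Y\to\bR$, $p\in\cP$, are uniformly bounded and uniformly Lipschitz for some $d_\theta$, and that
\begin{equation}\label{sub}
p\circ\Psi+u_p\circ f-u_p\geq0\qquad\text{for all }p\in\cP.
\end{equation}
Suppose also that $\cR(\Psi)=K$. Then on every irreducible SFT $X$ with positive entropy there is a H\"older potential $\Phi:X\to V$ with $\cR(\Phi)=K$, and there is $k\in\bN$ with $\cH_\Phi=\cH_\Psi/k$ on $\partial K$.
\end{lemma}
\begin{proof}
We first move $Y$ into $X$. Fix a symbol of $X$. Since the entropy is positive, there are two different first-return loops $\mathsf a,\mathsf b$ at this symbol. If the alphabet of $Y$ is $\{1,\dots,d\}$, encode the letter $e$ by the word $\mathsf b\,\mathsf a^{e}\,\mathsf b\,\mathsf a^{d+1-e}\,\mathsf b$. These words have a common length $k$ and define an injection $\iota:Y\to X$ with $f^k\circ\iota=\iota\circ f$. Two consecutive loops $\mathsf b$ occur only where code words meet. Hence for $0\leq i<k$ the first $3k$ symbols of $f^i(\iota(y))$ determine $i$, and for $n\geq2$ the first $(n+1)k$ symbols determine $y_2,\dots,y_{n+1}$.

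On $Y_1=\bigcup_{0\leq i<k}f^i(\iota(Y))$ we can therefore define
\[
\tilde\Psi(f^i\iota y)=\Psi(fy),\qquad \tilde u_p(f^i\iota y)=(k-i)u_p(fy)+i\,u_p(f^2y).
\]
These functions are uniformly bounded and uniformly Lipschitz for $d_{\theta^{1/k}}$, and they satisfy \eqref{sub} on $Y_1$. The map $\nu\mapsto\frac1k\sum_{i<k}(f^i\circ\iota)_*\nu$ is a bijection between the invariant measures on $Y$ and those on $Y_1$. It preserves rotation vectors and divides entropy by $k$.

Extend $\tilde\Psi$ and $\tilde u_p$ to $X$ with uniform Lipschitz bounds, and let $\delta$ denote the distance to $Y_1$. Then $p\circ\tilde\Psi+\tilde u_p\circ f-\tilde u_p\geq-C_0\delta$ on $X$, with $C_0>0$ independent of $p$. Choose $n$ so large that $c_p=(\tilde u_p\circ f^n-\tilde u_p)/n$ satisfies $|c_p|\leq\rho/4$ for all $p$. With $\bar\Psi=S_n\tilde\Psi/n$ and $\bar\delta=S_n\delta/n$ we have $p\circ\bar\Psi+c_p\geq-C_0\bar\delta$. Define
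\[
\pi=\min\{1,4C_0\bar\delta/\rho\},\qquad\Phi=(1-\pi)\bar\Psi.
\]
Then $\Phi$ is H\"older continuous, and
\[
p\circ\Phi+c_p=(1-\pi)(p\circ\bar\Psi+c_p)+\pi(\rho+c_p)\geq-\tfrac14\rho\pi+\tfrac34\rho\pi.
\]
Integration gives $p(\int\Phi\,d\mu)\geq\frac\rho2\int\pi\,d\mu$ for all $\mu\in\cM$ and $p\in\cP$. Thus $\cR(\Phi)\subset K$, and every measure with rotation vector in $\partial K$ is supported on $Y_1$. For measures supported on $Y_1$ the integrals of $\Phi$ and $\tilde\Psi$ agree. Both assertions follow.
\end{proof}

\section{The obstruction in dimension four}\label{sec:obs}
We keep the notation $\gamma$ and $p_{s,t}$ from \eqref{defp}. The case $E=[0,1]$ of the following result is the first assertion in part (ii) of the main theorem.

\begin{theorem}\label{thmobs}
Let $X$ be an irreducible SFT, and let $\Phi:X\to\bR^4$ be H\"older continuous. Let $E\subset[0,1]$ be a compact set such that $\gamma(E)\subset\cR(\Phi)$ and $p_{s,t}\geq0$ on $\cR(\Phi)$ for all $s,t\in E$. Then $E$ has Hausdorff dimension zero.
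\end{theorem}
\begin{proof}
Suppose not. By Frostman's lemma there are $\beta>0$ and a probability measure $\sigma$ on $E$ with $\sigma(I)\leq C|I|^\beta$ for all intervals $I$. Fix $\theta$ such that $\Phi$ is Lipschitz for $d_\theta$. For $s,t\in E$ put $\phi_{s,t}=p_{s,t}\circ\Phi$, and let $u_{s,t}=u_{t,s}$ be the function that Lemma \ref{lemmane} associates with $\phi_{s,t}$. The Lipschitz constants of the $\phi_{s,t}$ are uniformly bounded.

For $s\in E$, choose a measure with rotation vector $\gamma(s)$. The integrals of the $\phi_{s,t}$ vanish for this measure and are non-negative for every invariant measure. Hence they vanish for almost every ergodic component, first for a countable dense set of $t$ and then for all $t\in E$. The Jankov--von Neumann selection theorem now yields a $\sigma$-measurable family $(\mu_s)_{s\in E}$ of ergodic measures with $\int\phi_{s,t}\,d\mu_s=0$ for all $t\in E$. By Lemma \ref{lemmane} and continuity,
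\begin{equation}\label{cob}
\phi_{s,t}=u_{s,t}\circ f-u_{s,t}\qquad\text{on }\operatorname{supp}\mu_s.
\end{equation}

On $X\times X$ consider the measures $\nu_s=\mu_s\times\mu_s$ and $\nu=\int\nu_s\,d\sigma(s)$. They are invariant under both $f\times f$ and $f\times{\rm id}$. Define
\[
E_n(\xi,\eta)=\{s\in E:\ \mu_s(\cC_n(\xi))>0\text{ and }\mu_s(\cC_n(\eta))>0\}.
\]
These sets decrease with $n$ and depend only on the two cylinders. For each pair of cylinders for which $E_n$ has at least three points, fix \emph{nodes} $t_1,t_2,t_3\in E_n$ whose minimal mutual distance $\delta_n=\delta_n(\xi,\eta)$ is at least half of the supremum of the possible values.

\smallskip\noindent
Claim 1. For $\nu$-a.e. $(\xi,\eta)$ the nodes exist for all $n$, and $\delta_n=e^{-o(n)}$.

We regard $X\times X$ as a subshift over the product alphabet. Draw $s$ according to $\sigma$ and then $\zeta=(\xi,\eta)$ according to $\nu_s$, so that $\zeta$ has law $\nu$. Let $\kappa>0$. Applying \eqref{smb} to both $\nu_s$ and $\nu$ shows that, almost surely,
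\begin{equation}\label{ratio}
\nu_s(\cC_n(\zeta))\leq e^{\kappa n}\nu(\cC_n(\zeta))
\end{equation}
for all large $n$. For fixed $n$, consider the event that \eqref{ratio} holds and $\sigma(E_n(\zeta))\leq e^{-2\kappa n}$. A cylinder $\cC$ of length $n$ has positive $\nu_s$-measure only for $s$ in the corresponding set $E_n$. So it contributes at most $e^{-2\kappa n}e^{\kappa n}\nu(\cC)$ to the probability of this event, and the total probability is at most $e^{-\kappa n}$. Since $\kappa$ is arbitrary, the Borel--Cantelli lemma gives $\sigma(E_n(\zeta))=e^{-o(n)}$ almost surely. In particular all the $E_n$ are infinite. Finally, $E_n$ is covered by two intervals of length $6\delta_n$, so $\sigma(E_n)\leq C\delta_n^\beta$. This proves Claim 1.

\smallskip
Call a pair $(\xi,\eta)$ \emph{good} if it satisfies the conclusion of Claim 1. Call a sequence \emph{negligible} if it is bounded by $\theta^ne^{o(n)}$, and call a polynomial in $(s,t)$ \emph{biquadratic} if it has degree at most two in each variable. The Lagrange basis polynomials $\Lambda_1,\Lambda_2,\Lambda_3$ of the nodes of $E_n$ are bounded by $\delta_n^{-2}$ on $[0,1]$. Hence every biquadratic $G$ satisfies
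\begin{equation}\label{interp}
\sup_{[0,1]^2}|G|\leq9\delta_n^{-4}\max_{i,j}|G(t_i,t_j)|.
\end{equation}
For $s,t\in E$ put $F_{\xi,\eta}(s,t)=u_{s,t}(\xi)-u_{s,t}(\eta)$. This function is symmetric in $(s,t)$.

\smallskip\noindent
Claim 2. For each good pair there is a biquadratic $G_{\xi,\eta}$, depending measurably on $(\xi,\eta)$, such that $\sup_{E_n\times E_n}|F_{\xi,\eta}-G_{\xi,\eta}|$ is negligible.

Let $s\in E_n$, and choose $\xi'\in\cC_n(\xi)$ and $\eta'\in\cC_n(\eta)$ in the support of $\mu_s$. Since $\mu_s$ is ergodic, there are points $\zeta_k$ in its support and times $n_k$ with $\zeta_k\to\eta'$ and $f^{n_k}(\zeta_k)\to\xi'$. By \eqref{cob},
\[
F_{\xi',\eta'}(s,t)=\lim_{k\to\infty}S_{n_k}\phi_{s,t}(\zeta_k)\qquad\text{for all }t\in E.
\]
Each sum on the right is a polynomial of degree at most two in $t$, so the limit satisfies the Lagrange interpolation identity on $E$. Moreover, $F=F_{\xi,\eta}$ differs from $F_{\xi',\eta'}$ by $O(\theta^n)$. Therefore
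\[
F(s,t)=\sum_j\Lambda_j(t)F(s,t_j)+O(\theta^n\delta_n^{-2})\qquad(s\in E_n,\ t\in E).
\]
By symmetry $F(s,t_j)=F(t_j,s)$. As $t_j\in E_n$, we may apply the same formula to $F(t_j,s)$. We obtain
\begin{equation}\label{approx}
\sup_{E_n\times E_n}|F-G_n|\leq C\theta^n\delta_n^{-4},
\end{equation}
where $G_n(s,t)=\sum_{i,j}\Lambda_i(s)\Lambda_j(t)F(t_j,t_i)$. The nodes of $E_{n+1}$ lie in $E_n$, and at these nodes $G_{n+1}$ agrees with $F$. So \eqref{approx} and \eqref{interp} show that $\sup_{[0,1]^2}|G_{n+1}-G_n|$ is negligible. Thus $G_n$ converges to a biquadratic $G_{\xi,\eta}$ with negligible error. Each $G_n$ is continuous in $(\xi,\eta)$ on the pairs of cylinders where it is defined. Claim 2 follows.

\smallskip\noindent
Claim 3. If $(\xi,\eta)$ and $(f(\xi),\eta)$ are both good, then
\[
G_{f(\xi),\eta}(s,t)-G_{\xi,\eta}(s,t)=p_{s,t}(\Phi(\xi))\qquad\text{for all }s,t.
\]

Let $s,t\in E_{n+1}(\xi,\eta)$, which is a subset of $E_n(f(\xi),\eta)$. The cylinder $\cC_{n+1}(\xi)$ meets the support of $\mu_s$, so \eqref{cob} gives
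\[
F_{f(\xi),\eta}(s,t)-F_{\xi,\eta}(s,t)=u_{s,t}(f(\xi))-u_{s,t}(\xi)=\phi_{s,t}(\xi)+O(\theta^n).
\]
By Claim 2, the difference of the two sides in Claim 3 is a fixed biquadratic whose values at the nodes of $E_{n+1}(\xi,\eta)$ are negligible. It vanishes by \eqref{interp}, which proves Claim 3.

\smallskip
Let $g(\xi,\eta)$ be the coefficient of $s^2t^2$ in $G_{\xi,\eta}$. This function is measurable and finite $\nu$-almost everywhere. By Claim 3 and \eqref{defp},
\[
g(f(\xi),\eta)=g(\xi,\eta)+1\qquad\nu\text{-a.e.}
\]
Since $f\times{\rm id}$ preserves the probability measure $\nu$, the functions $g$ and $g+1$ have the same distribution. This is a contradiction.
\end{proof}

\begin{corollary}\label{corgen}
Let $m\geq4$. The sets $\cR(\Phi)$, where $\Phi$ ranges over all $\bR^m$-valued H\"older potentials on all irreducible SFTs, form a meager subset of the space of compact convex subsets of $\bR^m$.
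\end{corollary}
\begin{proof}
Fix $X$, a rational $\theta$ and $L\in\bN$. The potentials whose supremum norm and $d_\theta$-Lipschitz constant are at most $L$ form a compact set in the uniform topology. Since $\Phi\mapsto\cR(\Phi)$ is continuous, their rotation sets form a compact family. There are countably many such families, so it suffices to show that the sets which are not H\"older rotation sets are dense.

Let $K_0$ be compact and convex, and let $\delta>0$. Choose the origin at distance $\delta$ from $K_0$ so that $K_0\subset\{x_4\geq\delta\}$. Put $A(x)=(x_1/\delta,x_2/\delta,x_3/\delta,Mx_4)$. For sufficiently large $M\geq1/\delta$, all the $p_{s,t}$ are non-negative on $A(K_0)$. Let $K$ be the convex hull of $K_0$ and the points
\[
(\delta s,\delta s^2,\delta s^3,s^4/M,0,\dots,0),\qquad0\leq s\leq1.
\]
Then $K$ is within $3\delta$ of $K_0$. The set $A(K)$ contains $\gamma([0,1])$, and all the $p_{s,t}$ are non-negative on it. If $K=\cR(\Phi)$ for a H\"older potential $\Phi$, then $A\circ\Phi$ contradicts Theorem \ref{thmobs}.
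\end{proof}

\section{Rounding in dimension three}\label{sec:round}
This section is purely geometric. All constants in it are absolute, and $\bB$ denotes the closed unit ball of $\bR^3$.

A \emph{string graph} is the intersection graph of a finite family of curves in the plane. Matou\v sek's theorem \cite{Ma} states that the vertex set $U$ of a string graph with $M\geq2$ edges has a partition $U=U_0\cup U_1\cup U_2$ such that $|U_0|\leq C\sqrt M\log M$, $|U_1|,|U_2|\leq\frac23|U|$, and no edge joins $U_1$ to $U_2$.

\begin{lemma}\label{lemclus}
Let $Q\subset\bR^3$ be compact and convex, and let $n\geq3$. Let $T$ be a set of at most $n$ points, each of which is a vertex of $\conv T$. Then $T$ contains disjoint non-empty subsets, called clusters, of total size at least $c|T|/(\log n)^4$, such that:
\begin{enumerate}
\item[(i)] each cluster is a single point or lies in an open half-space disjoint from $Q$;
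\item[(ii)] every segment joining points of different clusters meets $Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Join two points of $T$ by an edge if they lie in a common open half-space disjoint from $Q$. By the separation theorem, this happens exactly when the segment between them misses $Q$. The resulting graph is the intersection graph of the sets
\[
\{e\in S^2:\ e\cdot x>\max\nolimits_{y\in Q}e\cdot y\},\qquad x\in T,
\]
which are open and spherically convex, or empty. Choose a point in each non-empty pairwise intersection, and in each set choose a polygonal arc through its chosen points. This shows that the graph and all its induced subgraphs are string graphs.

For $U\subset T$, let $k=k(U)$ be the largest number of points of $U$ in an open half-space disjoint from $Q$. We claim that $U$ spans $M\leq9k|U|$ edges. This is clear if $k\leq1$. Otherwise keep each point of $U$ independently with probability $1/k$. For a given edge, fix a half-space as in its definition. With probability at least $1/(3k^2)$, the two endpoints are kept and all other points in this half-space are discarded. In that case the endpoints span an edge of the convex hull of the sample, because the vertices of a polytope in an open half-space induce a connected subgraph of its edge graph. A polytope in $\bR^3$ has at most three times as many edges as vertices. Taking expectations gives $M/(3k^2)\leq3|U|/k$, as claimed.

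Consequently there is $c_0\in(0,1)$ with the following property. If $|U|\geq2$ and $k(U)\leq c_0|U|/(\log n)^4$, then $U$ has a partition as in Matou\v sek's theorem with $|U_0|\leq|U|/(6\log n)$. (The cases $M\leq1$ are immediate.) Starting from $T$, we split every such set $U$, discard $U_0$, and continue with $U_1$ and $U_2$. There are at most $3\log n$ generations of splittings, so at most half of $T$ is discarded. No edge joins two different terminal sets. Each non-empty terminal set $U$ is either a single point or has more than $c_0|U|/(\log n)^4$ points in an open half-space disjoint from $Q$. These points form a cluster.
\end{proof}

In the next proposition, the error $\tau$ in (ii) is smaller than any fixed power of $1/|N|$ allowed by the bound on $|N|$, while the number of colors is subexponential in $\ell$.

\begin{proposition}\label{propround}
Let $\ell$ be sufficiently large, and put
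\[
\lambda=\exp(-\ell^{1/2}),\qquad\epsilon=\exp(-\ell),\qquad\tau=\exp(-\ell^{5/4}).
\]
Let $K\subset\bR^3$ be a compact convex set of diameter at most $1$, and let $E$ be its set of extreme points. Then there are a set $N\subset E$ with $|N|\leq e^{14\ell}$, a map $r:E\to N$, and a coloring $\chi$ of $N$ with at most $\exp(\ell^{5/6})$ colors, such that the following holds. For every $z\in E$ and every $1$-Lipschitz affine function $p$ that is non-negative on $K$,
\begin{enumerate}
\item[(i)] $p(r(z))-p(z)\leq\lambda p(z)+7\epsilon$;
\item[(ii)] $p(r(z))-p(z)\leq\lambda(p(z)+p(a))+2\tau$ for all $a\in N\setminus\{r(z)\}$ with $\chi(a)=\chi(r(z))$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $S_0$ be a maximal $\tau$-separated subset of $E$. Then $|S_0|\leq n:=(3/\tau)^3$, and $\log n\leq4\ell^{5/4}$.

For a set $T\subset\bR^3$, let $\alpha(T)$ be the largest area of a triangle with vertices in $T$. Let $x_0,x_1$ realize the diameter of a finite set $T$. The distance from a point of $T$ to the segment $[x_0,x_1]$ is at most $|x_1-x_0|$, and its product with $|x_1-x_0|$ is at most $2\alpha(T)$. Hence
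\begin{equation}\label{thin}
T\text{ lies within distance }\sqrt{2\alpha(T)}\text{ of }[x_0,x_1].
\end{equation}
Call a non-empty set $T\subset S_0$ \emph{thin} if $\alpha(T)\leq\epsilon^2$, and put $B_T=\conv T+\tau\bB$. By John's theorem there is an invertible affine map $A_T$ with $\bB\subset A_T(B_T)\subset3\bB$. Define $Q_T=A_T^{-1}\big((1-\lambda)A_T(B_T)\big)$.

\smallskip\noindent
Claim 1. Every non-empty $T\subset S_0$ that is not thin has disjoint non-empty subsets $T'$, called its children, such that:
\begin{enumerate}
\item[(a)] their total size is at least $c\ell^{-5}|T|$;
\item[(b)] every segment joining points of different children meets $Q_T$;
\item[(c)] there are at most $C\lambda^{-3/2}$ children, and $\sum_{T'}\alpha(T')^6\leq C\alpha(T)^6$;
\item[(d)] $\vol B_{T'}\leq C\lambda^{1/4}\vol B_T$ for each child $T'$.
\end{enumerate}

Write $A=A_T$ and $B=A(B_T)$. Apply Lemma \ref{lemclus} to $T$ and $Q_T$. Call a cluster $T'$ \emph{large} if $\alpha(AT')>\lambda^{1/2}$, and \emph{small} otherwise. For a large cluster there is a unit vector $e$ such that
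\begin{equation}\label{slab}
AT'\subset\{y:(1-\lambda)h<e\cdot y\leq h\},\qquad h=\max_{y\in B}e\cdot y\in[1,3].
\end{equation}
Choose a triangle $\Delta$ of maximal area with vertices in $AT'$. Its inradius is at least $\lambda^{1/2}/9$, and it lies in a slab of width at most $3\lambda$. So the component of $e$ parallel to $\Delta$ has length $O(\lambda^{1/2})$, and the plane of $\Delta$ is at distance at least $1/2$ from the origin. Thus $\conv(\{0\}\cup\Delta)$ has volume at least $\alpha(AT')/6$.

For different large clusters these tetrahedra meet only at $0$. Indeed, suppose a ray from $0$ meets $\Delta$ and meets another such triangle $\Delta'$ at least as far out. Then the half-space $\{e\cdot y>(1-\lambda)h\}$ contains a point of $\Delta'$, and hence a vertex of $\Delta'$. This contradicts Lemma \ref{lemclus}(ii). Since the tetrahedra lie in $3\bB$, we conclude that
\begin{equation}\label{large}
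\sum_{T'\text{ large}}\alpha(AT')\leq C.
\end{equation}

Fix a $\lambda^{1/4}$-net of $3\bB$ with at most $C\lambda^{-3/4}$ points. By \eqref{thin}, the image under $A$ of each small cluster lies within $3\lambda^{1/4}$ of a segment with endpoints in this net. Assign one such segment to each small cluster, and merge the clusters that receive the same segment. This produces at most $C\lambda^{-3/2}$ sets $T'$, each with $\alpha(AT')\leq C\lambda^{1/4}$. The children of $T$ are these sets and the large clusters. Properties (a) and (b) are clear. With \eqref{large} we obtain the bound on the number of children and $\sum_{T'}\alpha(AT')^6\leq C$.

Let $\sigma_1\geq\sigma_2\geq\sigma_3$ be the singular values of the linear part of $A^{-1}$. Since $A^{-1}(\bB)\subset B_T\subset A^{-1}(3\bB)$, we have $\sigma_1\leq1$ and
\[
\sigma_1\sigma_2\leq\alpha(B_T)\leq\alpha(T)+C\tau\leq2\alpha(T),\qquad\epsilon^2<\alpha(T)\leq12\sigma_1\sigma_2.
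\]
Therefore $\alpha(T')\leq\sigma_1\sigma_2\,\alpha(AT')\leq2\alpha(T)\alpha(AT')$, which completes the proof of (c).

For (d), write $A(B_{T'})=\conv(AT')+F$, where $F$ is a centered ellipsoid with semi-axes $\tau/\sigma_i$. The two smaller semi-axes are at most $12\tau/\epsilon^2\leq\lambda$. If $T'$ is a merged set, it follows that $A(B_{T'})$ lies within $C\lambda^{1/4}$ of a plane. If $T'$ is a large cluster, then \eqref{slab} and the inclusion $AT'+F\subset B$ give $|e\cdot y|\leq3\lambda$ on $F$. In this case $A(B_{T'})$ lies in a slab of width $6\lambda$. As $A(B_{T'})\subset3\bB$ and $B\supset\bB$, both cases yield (d). Claim 1 is proved.

\smallskip\noindent
Claim 2. Every non-empty $S\subset S_0$ contains at most $e^{13\ell}$ disjoint non-empty \emph{cells}, of total size at least $\exp(-\ell^{4/5})|S|$, with the following property. If $b,b'$ lie in one cell, $w$ lies in another, and $p$ is as in the proposition, then
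\begin{align}
|p(b)-p(b')|&\leq\lambda p(b)+6\epsilon,\label{cell1}\\
|p(b)-p(b')|&\leq\lambda(p(b)+p(w)+\tau).\label{cell2}
\end{align}
Inequality \eqref{cell1} also holds if there is only one cell.

Apply Claim 1 repeatedly, starting from $S$ and stopping at thin sets. This gives a tree whose leaves are thin. Since $\tau^3\leq\vol B_T\leq C$ for every node $T$, property (d) bounds the depth of the tree by $D=C\ell^{3/4}$. By (a), the leaves contain at least $(c\ell^{-5})^D|S|$ points. By (c), the sum of $\alpha(T)^6$ over the nodes at depth $k$ is at most $C^k$, so at most $C^k\epsilon^{-12}$ of these nodes are not thin. The number of leaves is therefore at most $C^{D+1}\epsilon^{-12}\lambda^{-3/2}\leq e^{13\ell}$.

We subdivide each leaf $T$ in two ways. First, let $x_0,x_1\in T$ be as in \eqref{thin}, and put $x_s=(1-s)x_0+sx_1$. Assign to each $b\in T$ a parameter $s\in[0,1]$ with $|b-x_s|\leq2\epsilon$. Partition $[0,1]$ into at most $C\ell/\lambda$ intervals $I$, each satisfying either $|I|\leq\epsilon$, or $|I|\leq\lambda\min\{s,1-s\}$ for all $s\in I$. Group the points of $T$ by the interval containing their parameter. Since
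\[
p(x_s)\geq\min\{s,1-s\}\,|p(x_1)-p(x_0)|,
\]
we have $|p(x_s)-p(x_{s'})|\leq\lambda p(x_s)+\epsilon$ for $s,s'$ in the same interval. Hence \eqref{cell1} holds within each group.

Second, for each proper ancestor $U$ of $T$, cut $3\bB$ by $C\lambda^{-2}$ planes into cubes of diameter at most $\lambda^2$, and pull these planes back by $A_U$. Altogether we obtain at most $CD\lambda^{-2}$ planes. Their arrangement has at most $C(D\lambda^{-2})^3$ faces of all dimensions. We group the points of $T$ by the face containing them.

The cell of $T$ is a largest class of the common refinement of the two groupings. The cells contain a proportion of $S$ that is at least
\[
c\,(c\ell^{-5})^D\,(D\lambda^{-2})^{-3}\,\lambda/\ell\geq\exp(-\ell^{4/5}).
\]
To verify \eqref{cell2}, let $U$ be the last common ancestor of the leaves containing $b$ and $w$. The affine function $q=(p+\tau)\circ A_U^{-1}$ is non-negative on $A_U(B_U)\supset\bB$. Consequently it is $q(0)$-Lipschitz, and $q\geq\lambda q(0)$ on $A_U(Q_U)$. By (b), the segment $[b,w]$ meets $Q_U$, so $\lambda q(0)\leq p(b)+p(w)+\tau$. On the other hand, $|A_Ub-A_Ub'|\leq\lambda^2$ gives $|p(b)-p(b')|\leq\lambda^2q(0)$. This proves Claim 2.

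\smallskip
Apply Claim 2 to $S_0$, remove the cells, apply it to the remaining points, and continue in this way. After at most $\exp(\ell^{4/5})(\log n+1)+1\leq\exp(\ell^{5/6})$ rounds no point is left. Let $N$ consist of one point from each cell, colored by the round in which the cell was removed. Then $|N|\leq e^{14\ell}$. Given $z\in E$, choose $b\in S_0$ with $|z-b|\leq\tau$, and let $r(z)$ be the point of $N$ in the cell of $b$. Since $p$ is $1$-Lipschitz, \eqref{cell1} implies (i), and \eqref{cell2} with $w=a$ implies (ii).
\end{proof}

Take for $p$ the affine function with minimum $0$ on $K$ whose gradient is the unit vector in the direction of $r(z)-z$. Then (i) shows that
\begin{equation}\label{close}
|r(z)-z|\leq\lambda+7\epsilon\leq2\lambda.
\end{equation}

\section{Construction of the potential}\label{sec:constr}
Let $K\subset\bR^3$ be a compact convex set with more than one point. After translating and rescaling, we may assume that $K$ has diameter at most $1$ and contains $0$ in its relative interior. Let $V$ be the linear span of $K$, and define $\cP$ by \eqref{defP}. Composing with the orthogonal projection onto $V$, we regard each $p\in\cP$ as a $1$-Lipschitz affine function on $\bR^3$. Our goal is to construct the data required in Lemma \ref{lemext}.

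Fix a large absolute constant $\ell_1$ that is a power of $2^8$, and put
\[
\ell_{j+1}=\ell_j^2,\quad\lambda_j=\exp(-\ell_j^{1/2}),\quad\epsilon_j=7\exp(-\ell_j),\quad\tau_j=2\exp(-\ell_j^{5/4}).
\]
Constants may now depend on $\ell_1$. Let $N_j,r_j,\chi_j$ be given by Proposition \ref{propround} with $\ell=\ell_j$. A \emph{chain} is a sequence $z=(a_j)_{j\geq1}$ with $a_j\in N_j$ and $a_j=r_j(a_{j+1})$. By \eqref{close}, $|a_{j+1}-a_j|\leq2\lambda_j$, so every chain converges.

Every extreme point $x$ of $K$ is the limit of a chain. To see this, start from $r_n(x)$ and apply $r_{n-1},\dots,r_1$ in turn. The resulting point of $N_j$ is within $2\sum_{i\geq j}\lambda_i$ of $x$. Since the sets $N_j$ are finite, a diagonal argument as $n\to\infty$ gives the desired chain.

Put $\omega_0=0$ and $\omega_j=1-\sum_{i\geq j}\lambda_i\in(\frac12,1)$ for $j\geq1$. For a chain $z$ define, with $a_0=0$,
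\[
v_j(z)=\omega_ja_j-\omega_{j-1}a_{j-1}.
\]
Then $\sum_jv_j(z)=\lim_ja_j$. For $p\in\cP$ and $a\in N_j$ define
\begin{align*}
m_j(a)&=\min\{\omega_jp(a'):a'\in N_j,\ \chi_j(a')=\chi_j(a)\},\\
\varphi_j(a)&=\min\{\omega_jp(a),\ m_j(a)+2\tau_j,\ 2\epsilon_j\}.
\end{align*}
The function $\varphi_j$ takes values in $[0,2\epsilon_j]$ and varies by at most $2\tau_j$ on each color class. With $\varphi_0=0$, set
\[
\psi_j(z)=(\omega_j-\omega_{j-1})p(0)+\varphi_{j-1}(a_{j-1})-\varphi_j(a_j).
\]
Then $\sum_j\psi_j(z)=p(0)$. Since $\lambda_{j-1}=\exp(-\ell_j^{1/4})$ for $j\geq2$, we have, uniformly in $p$ and $z$,
\begin{equation}\label{size}
|v_j(z)|+|\psi_j(z)|\leq C\exp(-\ell_j^{1/4})\qquad(j\geq1).
\end{equation}

\begin{lemma}\label{lemcert}
Let $p_0=p-p(0)$ be the linear part of $p\in\cP$. Then $p_0(v_j(z))+\psi_j(z)\geq0$ for all chains $z$ and all $j\geq1$.
\end{lemma}
\begin{proof}
For $j=1$ the expression equals $\omega_1p(a_1)-\varphi_1(a_1)$, which is non-negative. For the index $j+1$, write $b=a_{j+1}$ and $a=a_j=r_j(b)$. We must show that
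\[
R:=\omega_{j+1}p(b)-\omega_jp(a)+\varphi_j(a)\geq\varphi_{j+1}(b).
\]
If $\varphi_j(a)=\omega_jp(a)$, then $R=\omega_{j+1}p(b)\geq\varphi_{j+1}(b)$. Otherwise we write
\[
R=\lambda_jp(b)-\omega_j\big(p(a)-p(b)\big)+\varphi_j(a).
\]
If $\varphi_j(a)=2\epsilon_j$, Proposition \ref{propround}(i) gives $R\geq\epsilon_j$. In the remaining case, $\varphi_j(a)=\omega_jp(a')+2\tau_j<\omega_jp(a)$ for some $a'$ with the same color as $a$. Then $a'\neq a$, and Proposition \ref{propround}(ii) gives
\[
R\geq(1-\omega_j)\lambda_jp(b)+(1-\lambda_j)\omega_jp(a')+\tau_j\geq\tau_j.
\]
Finally, $\min\{\epsilon_j,\tau_j\}\geq2\epsilon_{j+1}\geq\varphi_{j+1}(b)$.
\end{proof}

The potential will contribute a multiple of $v_j$ once in every $P_j$ steps. Define
\[
L_j=32\ell_j,\qquad P_j=2^{j+1}L_j,\qquad o_j=1+L_1+\dots+L_{j-1}.
\]
The numbers $L_j$ and $P_j$ are powers of two, $P_j$ divides $L_{j+1}$, and $\sum_jL_j/P_j=\frac12$. We now encode a chain and a time $t\in\bN$ as a sequence of symbols.

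\begin{proposition}\label{propcode}
To each chain $z$ and each $t\geq1$ one can assign a sequence $\xi(z,t)$ over an alphabet of $64$ letters such that $f(\xi(z,t))=\xi(z,t+1)$ and the following holds. Suppose that $\xi(z,t)$ and $\xi(z',t')$ share their first $n$ symbols, where $z=(a_j)$ and $z'=(a_j')$. Then for every $j\geq1$:
\begin{enumerate}
\item[(i)] if $n\geq\ell_j^{1/4}$, then $t\equiv t'\pmod{P_j}$;
\item[(ii)] if $n\geq\ell_j$, then $\chi_j(a_j)=\chi_j(a_j')$;
\item[(iii)] if $n\geq\ell_j^{5/4}$, then $a_j=a_j'$;
\item[(iv)] if $n\geq\ell_j^{1/4}$ and $t\equiv o_j\pmod{P_j}$, then $|v_j(z)-v_j(z')|\leq C2^{-n/32}$.
\end{enumerate}
\end{proposition}
\begin{proof}
We put $\xi(z,t)=y_ty_{t+1}\cdots$, where the symbol $y_t=y_t(z)$ has four components of $1,1,1$ and $3$ bits. Bits that are not specified below are $0$. The \emph{rank} of $t$ is the largest $j$ such that $2^j$ divides $t$.

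The first component of $y_t$ is the parity of the rank of $t$. Suppose that $|t-t'|$ is non-zero and has rank $k$. Choose $0\leq i<2^{k+2}$ such that $t+i$ has rank $k+1$. Then $t'+i$ has rank $k$, so the two sequences differ within their first $2^{k+2}$ symbols. Hence, for every power of two $B$,
\begin{equation}\label{ruler}
n\geq2B\quad\Longrightarrow\quad t\equiv t'\pmod B.
\end{equation}

The second component is a clock. Let $B_j=\ell_j^{1/8}$. Each interval $[qB_j,(q+1)B_j)$ contains $B_j/2^{j+1}\geq\log_2P_j$ times of rank $j$. At these times we write the binary digits of $q$ modulo $P_j$. If $n\geq\ell_j^{1/4}\geq2B_j$, then $t\equiv t'\pmod{B_j}$ by \eqref{ruler}. The two windows of length $n$ then contain complete intervals of this kind in the same position, and their indices $q$ are congruent modulo $P_j$. This proves (i).

The third component carries the colors. Each interval $[q\ell_j,(q+1)\ell_j)$ contains $\ell_j/2^{j+1}\geq2\ell_j^{5/6}$ times of rank $j$. At these times we write a fixed binary name of $\chi_j(a_j)$, the same for all $q$. Since $\ell_j$ divides $P_j$, statement (ii) follows from (i).

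For the fourth component, call $[o_j+qP_j,\,o_j+qP_j+L_j)$, $q\geq0$, a \emph{stretch of order} $j$. A time in such a stretch is \emph{free} if it belongs to no stretch of lower order. For $i<j$ we have $o_j\equiv o_i+L_i\pmod{P_i}$, so a stretch of order $j$ starts immediately after a stretch of order $i$ ends. Therefore at most $kL_i/P_i$ of its first $k$ times lie in stretches of order $i$. It follows that, for every $k\leq L_j$, at least $k/2$ of its first $k$ times are free. The relative positions of the free times are the same in all stretches of order $j$.

At the first $\ell_j$ free times we write the first $\ell_j$ binary digit vectors of $(v_j(z)+(2,2,2))/4\in[0,1)^3$. At the next $7\ell_j$ free times we write a name of $a_j$, which is possible because $8^{7\ell_j}\geq|N_j|$. No time is used by two orders.

If $n\geq\ell_j^{5/4}\geq2P_j$, then by (i) the two windows contain complete stretches of order $j$ in the same position. This gives (iii). In the situation of (iv), both windows begin with a stretch of order $j$. If $n\geq L_j$, then $a_j=a_j'$, and so $v_j(z)=v_j(z')$. If $n<L_j$, then at least $\min\{n/2,\ell_j\}\geq n/32$ digit vectors agree. This proves (iv).
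\end{proof}

\begin{theorem}\label{thmreal}
Let $X$ be an irreducible SFT with positive entropy, let $m\leq3$, and let $K\subset\bR^m$ be compact and convex. Then $K=\cR(\Phi)$ for some H\"older continuous $\Phi:X\to\bR^m$. One can choose $\Phi$ with $\cH_\Phi$ discontinuous if and only if $K$ is not a polytope.
\end{theorem}
\begin{proof}
If $K$ is a point, a constant potential will do. Otherwise we regard $K$ as a subset of $\bR^3$ and use the construction above. Let $s_j(t)\in\{0,\dots,P_j-1\}$ be the residue of $o_j-t$ modulo $P_j$. Put $e_j(t)=1$ if $s_j(t)=0$, and $e_j(t)=0$ otherwise. Then $s_j(t+1)-s_j(t)=P_je_j(t)-1$. Define
\[
\Psi(z,t)=\sum_{j\geq1}P_je_j(t)v_j(z)\in V,\qquad u_p(z,t)=\sum_{j\geq1}s_j(t)\psi_j(z).
\]
By \eqref{size}, these series converge uniformly in $z$, $t$ and $p$. Using $\sum_j\psi_j=p(0)$ and Lemma \ref{lemcert}, we obtain
\begin{equation}\label{final}
\begin{split}
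p(\Psi(z,t))+u_p(z,t+1)&-u_p(z,t)\\
&=\sum_{j\geq1}P_je_j(t)\big(p_0(v_j(z))+\psi_j(z)\big)\geq0.
\end{split}
\end{equation}

\smallskip\noindent
Claim. If $\xi(z,t)$ and $\xi(z',t')$ share their first $n$ symbols, then
\[
|\Psi(z,t)-\Psi(z',t')|+|u_p(z,t)-u_p(z',t')|\leq C2^{-n/64}.
\]

We compare the series term by term. If $n<\ell_j^{1/4}$, then by \eqref{size} the $j$th terms are bounded by
\[
CP_j\exp(-\ell_j^{1/4})\leq C2^{-j}e^{-n/2}.
\]
If $n\geq\ell_j^{1/4}$, then $s_j(t)=s_j(t')$ by Proposition \ref{propcode}(i). By part (iv), the $j$th terms of $\Psi$ differ by at most $CP_j2^{-n/32}\leq C2^{-j}2^{-n/64}$. The $j$th terms of $u_p$ differ by at most $P_j(\Delta_{j-1}+\Delta_j)$, where $\Delta_0=0$ and $\Delta_i=|\varphi_i(a_i)-\varphi_i(a_i')|$.

We always have $\Delta_i\leq2\epsilon_i$. Parts (ii) and (iii) of Proposition \ref{propcode} give $\Delta_i\leq2\tau_i$ for $n\geq\ell_i$, and $\Delta_i=0$ for $n\geq\ell_i^{5/4}$. In all cases $\Delta_i\leq14\exp(-\max\{n,\ell_i\})$, and so $P_{i+1}\Delta_i\leq C2^{-i}e^{-n/2}$. Summing over $j$ proves the claim.

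\smallskip
Let $Y$ be the closure of the set of all sequences $\xi(z,t)$. By the claim, $\Psi$ and the $u_p$ define uniformly bounded functions on $Y$ that are uniformly Lipschitz for $d_\theta$ with $\theta=2^{-1/64}$. By \eqref{final} they satisfy \eqref{sub}, and integration yields $\cR(\Psi)\subset K$.

For a chain $z$, the Birkhoff averages of $\Psi$ at $\xi(z,1)$ converge to $\sum_jv_j(z)=\lim_ja_j$. Any limit of the empirical measures along this orbit has this rotation vector. Thus $\cR(\Psi)$ contains every extreme point of $K$, and hence $\cR(\Psi)=K$. Lemma \ref{lemext} now provides the potential $\Phi$.

It remains to discuss the entropy. If $K$ is a polytope, then $\cH_\Phi$ is continuous for every $\Phi$ with $\cR(\Phi)=K$, by \cite{GKR}. Otherwise $K$ has infinitely many extreme points. We can then choose extreme points $w_i$ converging to a point $w$ of the relative boundary, with $w_i\neq w$ for all $i$. Enlarge $Y$ by a full shift on $65$ new letters, and set $\Psi=w$ and $u_p=0$ on this new part. The hypotheses of Lemma \ref{lemext} still hold, and $\cH_\Psi(w)\geq\log65$. Since $w_i$ is an extreme point different from $w$, a measure with rotation vector $w_i$ gives no mass to the new part. Hence $\cH_\Psi(w_i)\leq\log64$. By Lemma \ref{lemext}, the resulting function $\cH_\Phi$ is discontinuous at $w$.
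\end{proof}

\begin{remark}
The exponential decay of variations is essential in Theorem \ref{thmobs}. Let $\kappa<1$, and let $K\subset[0,1)^m$ be compact and convex, with $m$ arbitrary. Choose a power of two $b$ with $\log b/\log(2b)>\kappa$. For $x\in K$ and $t=2^j(2q+1)$, let the symbol $y_t(x)$ consist of the parity of $j$ and the binary digit vector of $x$ in position $1+(q\bmod b^j)$.

By \eqref{ruler}, any $2^{j+2}b^j$ consecutive symbols determine the first $b^j$ digits of $x$. Hence $y_t(x)y_{t+1}(x)\cdots\mapsto x$ is a well-defined function whose variation on cylinders of length $n$ is $O(\exp(-n^\kappa))$. Extend it to the closure of its domain by continuity, and then to the full shift by a $1$-Lipschitz nearest-point retraction. The resulting potential takes values in $K$, and each $x\in K$ is its constant value along some orbit. Its rotation set is therefore $K$.
\end{remark}

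\end{document}
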